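# The components of the GU(2, n−2) supersingular locus by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Imai describe the irreducible components of the basic affine Deligne–Lusztig variety of GU(2, n−2) inside Grassmann bundles over classical Deligne–Lusztig varieties. We prove their main theorem in about a page. One Gaussian elimination replaces their use of Mirković–Vilonen cycles, semismallness and equidimensionality of convolution fibres. We then prove directly that the varieties in question are irreducible and give all the components, which they deduce from the theory of Xiao and Zhu.

## 1. Introduction

### Previous results

Vollaard and Wedhorn [V, VW] described the supersingular locus for GU(1, n−1) at an inert prime. Xiao and Zhu [XZ] constructed the irreducible components of a large class of affine Deligne–Lusztig varieties from Satake cycles. Fox and Imai [FI, Theorem 1.1] made these components explicit for GU(2, n−2). Their result is Theorem A below.

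The substantial step in their proof, [FI, Lemma 7.2], rests on four results:

1. the count of Mirković–Vilonen cycles by weight multiplicities;
2. the injection of Satake cycles into Mirković–Vilonen cycles from [XZ];
3. the semismallness estimate for convolution from [XZ];
4. Haines's equidimensionality theorem [H], which they extend to the Witt vector affine Grassmannian in their §5.

That the resulting varieties are the irreducible components is a further input, [XZ, Theorems 4.4.5 and 4.4.14].

There are two later treatments. Fox, Howard and Imai [FHI] determine the scheme structure before perfection over $\mathbb Q_p$, using Grothendieck–Messing theory. They still use [XZ] to show that their pieces cover the space, and mention an omitted direct proof that is "quite technical" [FHI, Remark 2.2.4]. Shimada [S] describes all Ekedahl–Oort strata, and hence the components. He uses Deligne–Lusztig reduction, a nonemptiness criterion at Iwahori level, and computations in the affine Weyl group.

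### What is new

The theorems are known. Our contribution is a simpler proof.

* Section 3 proves Theorem A for every local field and every $n$, with the original definition by Satake cycles. It uses none of (1)–(4), which are all replaced by Lemma 1.
* Section 4, which is not needed for Theorem A, removes the remaining dependence on [XZ]. Its main new step is a short proof of the covering property by truncating two lattices against each other (Lemma 3).

No result of [FI], [FHI], [S], [H] or [XZ] is used in the proofs. We do not treat the intersections of components studied in [FI, §9].

Some ideas are borrowed. Lemma 1 is a geometric form of the classical Pieri rule (compare [M, Ch. II, §4]), and minuscule steps are analysed similarly in [H] and [FKK, §4.1]. The easy lattice inclusions in Section 3 are essentially those of [FI]. The cyclic vector in Lemma 4 is in the spirit of [V, Lemma 2.1]. Bounds related to Lemma 3, for isogenies to superspecial groups, appear in [ABFGGN].

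## 2. Notation and statements

### Lattices

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $L$ be its completed maximal unramified extension, with ring of integers $\mathcal O$, residue field $k$ and Frobenius $\sigma$. Put $\theta=\sigma^2$ and fix $n\ge2$. On $L^n$ define
$$h(x,y)=\sum_j x_j\,\sigma(y_{n+1-j}),\qquad\text{so that}\qquad h(\theta x,y)=\sigma\big(h(y,x)\big).\tag{2.1}$$

Put $\Lambda=\mathcal O^n$ and $K=\mathrm{GL}_n(\mathcal O)$. Every lattice $E\subset L^n$ lies in the $K$-orbit of $\varpi^\alpha\Lambda$ for a unique dominant (weakly decreasing) $\alpha\in\mathbb Z^n$. Write
$$\operatorname{inv}E=\alpha,\quad v(E)=\sum_j\alpha_j,\quad \alpha^*=(-\alpha_n,\dots,-\alpha_1),\quad\langle\rho,\alpha\rangle=\tfrac12\sum_{j<l}(\alpha_j-\alpha_l).$$
The notation $E\subset_dE'$ means that $\varpi E'\subset E\subset E'$ and $\dim_kE'/E=d$.

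Let $E^\sharp=\{x:h(x,E)\subset\mathcal O\}$. This is $\mathrm F(\mathcal E^\vee)$ in [FI]. The operation $\sharp$ reverses inclusions and exchanges sums with intersections. Using dual bases and (2.1), we get
$$\Lambda^\sharp=\Lambda,\quad(\varpi E)^\sharp=\varpi^{-1}E^\sharp,\quad E^{\sharp\sharp}=\theta E,\quad\operatorname{inv}E^\sharp=(\operatorname{inv}E)^*.$$
Call $E$ *integral* if $E\subset E^\sharp$. In that case $E^\sharp/E$ has length $2v(E)$. So $v(E)\ge0$, with equality exactly when $E$ is *self-dual*, meaning $E=E^\sharp$.

### Geometric conventions

As in [FI], all schemes are perfect. A *variety* is the perfection of a quasi-projective $k$-scheme, so subvarieties are determined by their $k$-points. We use the following foundational facts [Z, BS].

* Lattices are the $k$-points of the affine Grassmannian. The locus $\mathrm{Gr}_\alpha$ where $\operatorname{inv}\preceq\alpha$ in the dominance order is a projective variety. The locus $\mathrm{Gr}^\circ_\alpha$ where $\operatorname{inv}=\alpha$ is open in it. The group $K$ acts on $\mathrm{Gr}_\alpha$ through the connected algebraic group $\mathrm{GL}_n(\mathcal O/\varpi^N)$ for large $N$.
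* Inclusion of lattices is a closed condition. For a family $E_-\subset_dE_+$, the quotient $E_+/E_-$ is a vector bundle, and its Grassmann bundles parametrize the intermediate lattices.
* A proper morphism of varieties that is bijective on $k$-points is a universal homeomorphism, and hence an isomorphism [BS, Lemma 3.8].

### The objects of Fox and Imai

Their affine Deligne–Lusztig variety $X_{\mu^*}(\varpi^{-1})$ is the disjoint union, over the similitude valuation $c\in\mathbb Z$, of the spaces $\{E:E\subset_2\varpi^cE^\sharp\}$. Such a space is empty unless $nc$ is even, since $2v(E)=nc+2$. If $nc$ is even, a rational unitary similitude with multiplier $\varpi^c$ identifies it with
$$X=\{E:E\subset_2E^\sharp\}.$$
We therefore work with $X$. For $1\le i<n/2$ put
$$\nu_i=(1^{i-1},0^{n-2i+1},(-1)^i),\qquad\nu_i^*=(1^i,0^{n-2i+1},(-1)^{i-1}).$$

**The Xiao–Zhu variety.** A *Satake cycle* is an irreducible component of dimension $\langle\rho,\nu_i^*+\nu_i\rangle+n-2$ of
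$$T_i=\{(E,E')\in\mathrm{Gr}_{\nu_i^*}\times\mathrm{Gr}_{\nu_i}:E\subset_2E'\}.$$
Following [XZ], Fox and Imai select a Satake cycle $\mathbf a_i$ and define
$$\mathring X^{\mathbf b_i,x_0}_{\mu^*}(\tau_i^*)=\{E\in\mathrm{Gr}^\circ_{\nu_i^*}:(E,E^\sharp)\in\mathbf a_i\}.$$
We abbreviate this variety to $Z_i$. We will see that $T_i$ has exactly one Satake cycle, so the rule for selecting $\mathbf a_i$ plays no role.

**The Deligne–Lusztig variety.** Let $Y_i$ be the variety of pairs $(E_+,E_-)$ with $E_-\subset_i\Lambda\subset_{i-1}E_+$ and
$$E_+\subset E_-^\sharp,\qquad E_-\subset E_+^\sharp,\qquad\varpi E_-^\sharp\subset E_-.\tag{2.2}$$
These conditions imply $\varpi E_+\subset E_-$. Give $k^n=\Lambda/\varpi\Lambda$ the reduction of $h$, and write $A^\perp=\{x:h(x,A)=0\}$ for a subspace $A$. In terms of $A=\varpi E_+/\varpi\Lambda$ and $B=E_-/\varpi\Lambda$, the conditions become
$$A\subset B^\perp\subset B\subset A^\perp,\qquad\dim A=i-1,\quad\dim B=n-i.\tag{2.3}$$
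Thus $Y_i$ is a projective Deligne–Lusztig variety for the finite unitary group.

**The resolution.** The bundle $\mathscr V=E_+/E_-$ on $Y_i$ has rank $2i-1$. Let $\mathbb G_i$ be its Grassmann bundle of subbundles $\mathscr W=E/E_-$ of rank $i-1$. This is $\mathrm{Par}_{t_i}(\mathscr G_{Y_i})$ in [FI]. The first two inclusions in (2.2) induce
$$\phi_1:\mathscr V\longrightarrow\mathrm F(\mathscr V^\vee)=E_-^\sharp/E_+^\sharp,$$
and the Frobenius twist of the annihilator of $\mathscr W$ is $\mathrm F(\mathscr W^\perp)=E^\sharp/E_+^\sharp$. Put
$$X_i=\{(E,E_+,E_-)\in\mathbb G_i:E\in X\}.$$
Forgetting $E_\pm$ gives a proper map $\pi:X_i\to\mathrm{Gr}_{\nu_i^*}$. Put $\mathring X_i=\pi^{-1}(\mathrm{Gr}^\circ_{\nu_i^*})$.

**Theorem A** ([FI, Theorem 1.1], stated there for $i\ge2$). *Let $1\le i<n/2$.*

*(a) $X_i$ is the closed subscheme of $\mathbb G_i$ defined by $\phi_1(\mathscr W)\subset\mathrm F(\mathscr W^\perp)$.*

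*(b) The map $\pi$ restricts to an isomorphism $\mathring X_i\to Z_i$. Moreover $Z_i=X\cap\mathrm{Gr}^\circ_{\nu_i^*}$.*

Call a lattice $M$ *modular* if $M=\varpi M^\sharp$. Such lattices exist exactly when $n$ is even. Self-dual and modular lattices are $\theta$-stable, so they come from hermitian lattices over the unramified quadratic extension $F_2$ of $F$. The unitary group $U$ of $(F_2^n,h)$ is transitive on each of these two kinds of lattice [J, §7].

For a self-dual lattice $\Lambda'$, let $Z_i(\Lambda')$ be the locus of $E\in X$ in position $\nu_i^*$ relative to $\Lambda'$. By Theorem A it is a $U$-translate of $Z_i$. For a modular lattice $M$, let $Z(M)=\{E\in X:M\subset E\}$.

**Theorem B** (compare [FI, Propositions 8.1–8.3]). *The irreducible components of $X$ are the closures of the $Z_i(\Lambda')$, for $\Lambda'$ self-dual and $1\le i<n/2$, together with the $Z(M)$ for $M$ modular. They are pairwise distinct and have dimension $n-2$. In particular they form $\lfloor n/2\rfloor$ orbits under $U$. Each $Z(M)$ is a Deligne–Lusztig variety.*

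## 3. Proof of Theorem A

**Lemma 1.** *For dominant $\alpha,\beta$, let*
$$O(\alpha,\beta)=\{(E,E'):E\subset_2E',\ \operatorname{inv}E=\alpha,\ \operatorname{inv}E'=\beta\}.$$
*If this set is nonempty, it is the $K$-orbit of $(\varpi^\alpha\Lambda,\varpi^\beta\Lambda)$, and it is irreducible of dimension $\langle\rho,\alpha+\beta\rangle+n-2$.*

*Proof.* Take $(E,E')$ in the set and use $K$ to arrange $E=\varpi^\alpha\Lambda$. Then $E'/E$ is a plane in $\varpi^{-1}E/E$, which has the basis $\varpi^{\alpha_j-1}e_j$. If $g\in K$ is upper triangular, then $\varpi^\alpha g\varpi^{-\alpha}$ lies in $K$, fixes $E$, and acts in this basis as $g\bmod\varpi$. By Gaussian elimination, some such element moves $E'/E$ to a coordinate plane.

Now $E'=\varpi^{\alpha-\delta}\Lambda$, where $\delta$ has two entries $1$ and all others $0$. Permute the coordinates inside each block on which $\alpha$ is constant, so that the entries $1$ of $\delta$ come last in their blocks. Then $\alpha-\delta$ is dominant, so it equals $\beta$. Thus there is a single orbit. It is irreducible because the acting group is connected.

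The stabilizer consists of the $g\in K$ such that $g_{jl}$ has valuation at least $\max(\alpha_j-\alpha_l,\beta_j-\beta_l)$ for all $j<l$. Its codimension is
$$\sum_{j<l}\max(\alpha_j-\alpha_l,\beta_j-\beta_l)=\langle\rho,\alpha+\beta\rangle+\tfrac12\sum_{j<l}|\delta_j-\delta_l|=\langle\rho,\alpha+\beta\rangle+n-2.\qquad\square$$

**Lemma 2.** *If $E\in X$ and $\varpi\Lambda\subset E$, then $E_+=E+\Lambda$ and $E_-=E\cap\Lambda$ satisfy (2.2).*

*Proof.* We have $E_+\subset E^\sharp+\Lambda=E_-^\sharp$ and $E_-\subset E^\sharp\cap\Lambda=E_+^\sharp$. Dualizing $\varpi\Lambda\subset E$ gives $\varpi E^\sharp\subset\Lambda$. Hence $\varpi E_-^\sharp=\varpi E^\sharp+\varpi\Lambda\subset E\cap\Lambda$. $\square$

*Proof of Theorem A.* (a) Since $E_+^\sharp\subset E^\sharp$, the condition $\phi_1(\mathscr W)\subset\mathrm F(\mathscr W^\perp)$ says exactly that $E\subset E^\sharp$. The rest of the condition $E\subset_2E^\sharp$ is automatic, because on $\mathbb G_i$ we have $v(E)=1$ and
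$$\varpi E^\sharp\subset\varpi E_-^\sharp\subset E_-\subset E.$$

(b) The variety $T_i$ is the finite union of the $O(\alpha,\beta)$ with $\alpha\preceq\nu_i^*$ and $\beta\preceq\nu_i$. The piece $O(\nu_i^*,\nu_i)$ is nonempty, since $\nu_i^*-\nu_i$ has entries $1$ in positions $i$ and $n+1-i$ and $0$ elsewhere. The function $\langle\rho,\cdot\rangle$ is strictly increasing for the dominance order. So by Lemma 1 this piece has the dimension of a Satake cycle, and every other piece has smaller dimension. Its closure is therefore the only Satake cycle, and equals $\mathbf a_i$.

Let $E\in\mathrm{Gr}^\circ_{\nu_i^*}$, so that $\operatorname{inv}E^\sharp=\nu_i$. If $E\in X$, then $(E,E^\sharp)\in O(\nu_i^*,\nu_i)\subset\mathbf a_i$. Conversely, $(E,E^\sharp)\in\mathbf a_i$ implies $E\subset_2E^\sharp$. Hence $Z_i=X\cap\mathrm{Gr}^\circ_{\nu_i^*}$.

Thus $\pi$ restricts to a proper map $\mathring X_i\to Z_i$. For $E\in Z_i$ we have
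$$E\cap\Lambda\subset_i\Lambda\subset_{i-1}E+\Lambda,$$
so $(E,E+\Lambda,E\cap\Lambda)$ is a preimage of $E$ by Lemma 2. Any preimage satisfies $E_-\subset E\cap\Lambda$ and $E+\Lambda\subset E_+$, and comparing lengths gives equality in both. The map is proper and bijective, so it is an isomorphism. $\square$

## 4. Proof of Theorem B

### Every point is close to a self-dual lattice

**Lemma 3.** *For every $E\in X$ there is a self-dual lattice $Q$ with $\varpi Q\subset E\subset\varpi^{-1}Q$.*

*Proof.* For lattices $R,S$ define the truncation
$$t(R,S)=\varpi S+(R\cap\varpi^{-1}S)=(\varpi S+R)\cap\varpi^{-1}S.$$
It is increasing in both arguments. The two expressions show that $t(R,S)^\sharp=t(R^\sharp,S^\sharp)$. So $t(R,S)$ is integral whenever $R$ and $S$ are.

Choose a self-dual $\Lambda'$ closest to $E$, the distance being the length of $(E+\Lambda')/(E\cap\Lambda')$. Choose a basis $f_j$ of $\Lambda'$ with $E=\bigoplus\varpi^{d_j}\mathcal Of_j$. The distance is then $\sum|d_j|$, and $\sum d_j=v(E)=1$. The two lattices
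$$P=t(E,\Lambda')=\bigoplus\varpi^{\operatorname{sgn}d_j}\mathcal Of_j,\qquad Q=t(\Lambda',E)=\bigoplus\varpi^{d_j-\operatorname{sgn}d_j}\mathcal Of_j$$
are integral, and $v(P)+v(Q)=1$. So one of them is self-dual. It is not $P$, which is strictly closer to $E$ than $\Lambda'$ is. Hence $Q$ is self-dual, and $\varpi E\subset Q\subset\varpi^{-1}E$ by construction. $\square$

It follows that **the sets $Z_i(\Lambda')$ and $Z(M)$ cover $X$.** Indeed, after translating by $U$ we may assume $\varpi\Lambda\subset E\subset\varpi^{-1}\Lambda$. Then $\operatorname{inv}E$ has $i$ entries $1$ and $i-1$ entries $-1$, for some $i\ge1$. Put $E_-=E\cap\Lambda$. Lemma 2 gives $\varpi E_-^\sharp\subset E_-$, and applying $v$ gives $n-i\ge i$. If $2i<n$, then $E\in Z_i$. If $2i=n$, then $E_-$ is modular and $E\in Z(E_-)$.

### Classical Deligne–Lusztig varieties

For $D\subset\{1,\dots,n-1\}$, let $\mathrm{Fl}_D$ be the variety of flags in $k^n$ with set of dimensions $D$, and put $D'=\{n-d:d\in D\}$. Let $\mathrm{DL}_D\subset\mathrm{Fl}_D$ consist of the flags whose members, together with their orthogonals, form a chain. We use two standard results:

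* $\mathrm{DL}_D$ has pure dimension $\dim\mathrm{Fl}_{D\cup D'}-\dim\mathrm{Fl}_D$ (see [VW, §4.4]);
* $\mathrm{DL}_D$ is irreducible if $D\cap D'=\emptyset$ [BR].

Below, a dimension equal to $0$ is omitted from $D$.

By (2.3), $Y_i=\mathrm{DL}_{\{i-1,n-i\}}$. It is irreducible of dimension $(n-2i)+(i-1)=n-i-1$.

If $M$ is modular, then $\varpi^{-1}M/M$ with the form $\varpi h\bmod\varpi$ is isomorphic to $(k^n,h)$, compatibly with $\theta$. For $E\supset M$ the inclusion $\varpi E^\sharp\subset M\subset E$ is automatic. So $E\mapsto E/M$ identifies $Z(M)$ with $\mathrm{DL}_{\{n/2-1\}}$, which is irreducible of dimension $2(n/2-1)=n-2$.

Call a flag *generic* if none of its members contains a nonzero $\theta$-fixed vector. There are finitely many $\theta$-fixed vectors, so this condition is open. An irreducible $\mathrm{DL}_D$ contains generic flags. Otherwise a single nonzero $\theta$-fixed vector would lie in the largest member of every flag. So would all its translates under the finite unitary group, and these span $k^n$.

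### Irreducibility

Put $m=i-1$.

**Lemma 4.** *Every fibre of $\mathring X_i\to Y_i$ has dimension at most $m$. The fibre over a generic flag is $\mathbb A^m$.*

*Proof.* The case $m=0$ is clear, so let $m\ge1$. Fix a point $(A,B)$ of $Y_i$. Choose a basis $a_1,\dots,a_m$ of $A$ and lifts $\tilde a_b\in\Lambda$.

The open condition $E\cap\Lambda=E_-$ says that $\mathscr W$ is a complement to $\Lambda/E_-=k^n/B$ in $\mathscr V$. Such a complement has a unique basis of the form $\varpi^{-1}\tilde a_b+u_b$ with $u_b\in k^n/B$. By Theorem A(a), the fibre is given by $h(E,E)\subset\mathcal O$. Since $E_-$ pairs integrally with $E_+$ on both sides, this reads
$$h(u_b,a_c)+h(a_b,u_c)=\gamma_{bc}\qquad(1\le b,c\le m),\tag{4.1}$$
where $\gamma_{bc}\in k$ is the reduction of $-\varpi^{-1}h(\tilde a_b,\tilde a_c)$.

These are $m^2$ equations in $m(m+1)$ variables. The terms $h(u_b,a_c)$ are independent linear forms, and the terms $h(a_b,u_c)$ are $q$-th powers of linear forms. So before perfection the Jacobian has rank $m^2$ everywhere. This proves the first assertion.

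Now let $(A,B)$ be generic. We choose a better basis of $A$. By (2.3), both $A$ and $\theta A=A^{\perp\perp}$ are hyperplanes in $B^\perp$. Put
$$A_j=A\cap\theta^{-1}A\cap\dots\cap\theta^{1-j}A.$$
Then $A_{j+1}$ is the kernel of the semilinear map $\theta^j:A_j\to B^\perp/A$, whose target is a line. Hence $A_m\ne0$. Choose $0\ne a_1\in A_m$ and put $a_c=\theta^{c-1}a_1$ for $0\le c\le m+1$.

The vectors $a_1,\dots,a_m$ lie in $A$, and $a_{m+1}$ lies in $B^\perp$. A linear relation among these $m+1$ vectors would give a nonzero $\theta$-stable subspace of $A$. By Galois descent that subspace would contain a nonzero $\theta$-fixed vector, contrary to genericity. So $a_1,\dots,a_m$ is a basis of $A$, and $a_1,\dots,a_{m+1}$ is a basis of $B^\perp$.

By (2.1), the forms $h(\cdot,a_c)$ with $0\le c\le m$ vanish on $B$, and they form a basis of the dual of $k^n/B$. We may therefore take
$$z_{bc}=h(u_b,a_c)\qquad(1\le b\le m,\ 0\le c\le m)$$
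as coordinates. By (2.1) again, (4.1) becomes
$$z_{bc}=\gamma_{bc}-z_{c,b-1}^{\,q}\qquad(1\le b,c\le m).$$
The index sum on the right is smaller than on the left. So the system leaves $z_{1,0},\dots,z_{m,0}$ free and expresses every other coordinate as a polynomial in them. $\square$

We deduce that **$Z_i\cong\mathring X_i$ is irreducible of dimension $n-2$.** It is nonempty by Lemma 4. By Theorem A(a), it is the zero locus of a map $\mathscr W\to\mathrm F(\mathscr W^\vee)$ of rank $m$ bundles on an open subset of $\mathbb G_i$. By Krull's theorem, each of its irreducible components $C$ satisfies
$$\dim C\ge\dim\mathbb G_i-m^2=\dim Y_i+m=n-2.$$
Since all fibres have dimension at most $m$, equality holds and $C$ dominates $Y_i$. Over a dense open set of generic flags, the fibres of $C$ have dimension $m$, so they fill the whole fibre $\mathbb A^m$. Any two components therefore agree over a dense open subset of $Y_i$, and so are equal.

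### Conclusion

The sets listed in Theorem B are closed and irreducible of dimension $n-2$, and they cover $X$. Each consists of lattices between $\varpi R$ and $\varpi^{-1}R$, where $R$ is the $\theta$-stable lattice $\Lambda'$ or $M$. Only finitely many $\theta$-stable lattices lie between two given lattices. So each $\mathrm{Gr}_\alpha$ meets only finitely many of the listed sets, and these sets are exactly the irreducible components of $X$.

It remains to show that they are distinct. Write $E^\theta$ for the set of $\theta$-fixed vectors in $E$. Let $E\in Z_i$ lie over a generic flag $(A,B)$, and let $x\in E^\theta$. The reduction of $\varpi x$ is a $\theta$-fixed vector of $A$, so $x\in\Lambda$. Then the reduction of $x$ is a $\theta$-fixed vector of $B$, so $x\in\varpi\Lambda$.

Thus $E^\theta$ spans $\varpi\Lambda'$ for $E$ in a dense open subset of $Z_i(\Lambda')$. In the same way, $E^\theta$ spans $M$ for $E$ in a dense open subset of $Z(M)$. A general point of a component therefore determines $\varpi\Lambda'$ or $M$. The two cases are distinguished by $v(\varpi\Lambda')=n$ and $v(M)=n/2$. Finally, the position of $E$ relative to $\Lambda'$ determines $i$. This proves Theorem B. $\square$
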